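\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uA}{\underline{\mathbf{A}}}
\newcommand{\uL}{\underline{\mathcal L}}
\newcommand{\Hb}{H^1_{\mathrm b}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Magnetic steps on the half-space]{A short proof of the Assaad--Giacomelli theorem on magnetic steps in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Neumann Schr\"odinger operator on the half-space with a magnetic field that jumps across a plane. Assaad and Giacomelli proved that the bottom of its spectrum is at most the smaller of two model energies, and that it is an eigenvalue of a reduced operator on the half-plane when this inequality is strict. We give a short proof of their theorem for all values of the parameters. We multiply the ground state of a truncated problem by two linear functions, one vanishing on the boundary and the other on the discontinuity. This bounds its second moments, and the eigenfunction is then obtained by compactness. No partition of unity, essential spectrum or analysis of the band function is needed.
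\end{abstract}

\maketitle

\section{Introduction}

Let $\R^3_+=\{x\in\R^3: x_2>0\}$, and fix $a\in[-1,1)\setminus\{0\}$, $\alpha\in(0,\pi)$ and $\gamma\in[0,\pi/2]$. We set
\[
\ell(x)=x_1\sin\alpha-x_2\cos\alpha,\qquad
\mathsf s=\mathbf 1_{\{\ell>0\}}+a\mathbf 1_{\{\ell<0\}},\qquad
\bb=(\cos\alpha\sin\gamma,\sin\alpha\sin\gamma,\cos\gamma).
\]
The magnetic field $\mathsf s\bb$ jumps across the plane $\{\ell=0\}$ and is tangent to it. It is the curl of the potential
\begin{equation}\label{eq:A}
\Ab=(A_1,A_2,A_3)=\Big(0,\ \frac{\cos\gamma}{\sin\alpha}\,(\mathsf s\ell+a x_2\cos\alpha),\ -\mathsf s\ell\sin\gamma\Big),
\end{equation}
which is defined and Lipschitz on all of $\R^3$. On $\R^3_+$, this is the gauge used in~\cite{AG}. Our object is the magnetic Neumann realization of
\[
\mathcal L=-(\nabla-i\Ab)^2\quad\text{in }L^2(\R^3_+),
\]
and the bottom of its spectrum, $\lambda=\inf\mathrm{sp}(\mathcal L)$. As the parameters are fixed, we omit them from the notation.

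\subsection{Motivation}

The onset of superconductivity in a strong magnetic field is governed by model operators on the space, the half-space and wedges (see~\cite{FH,BDP}). Assaad and Giacomelli~\cite{AG} introduced $\mathcal L$ as the model at the points where a discontinuity of the field meets the surface of the sample. Their main theorem, restated below, supplies the eigenfunctions from which they build semiclassical trial states.

The proof in~\cite{AG}, also surveyed in~\cite{G}, follows the approach of Popoff for wedges~\cite{P1,P2}. A Fourier transform reduces $\mathcal L$ to a family of operators depending on $\tau\in\R$. For $\gamma\neq0$, the bottom of their essential spectrum is computed by Persson's lemma and a partition of unity \cite[Proposition~3.3]{AG}. The limits of the band function as $\tau\to\pm\infty$ are then found with a second partition of unity, according to the sign of $a$ \cite[Proposition~3.7]{AG}. The case $\gamma=0$ is deduced from the two-dimensional analysis in~\cite{As}. Known spectral properties of the model operators enter at several points.

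Here all these steps are replaced by one estimate of second moments (Lemma~\ref{lem:moments}). It holds for every $a,\alpha,\gamma,\tau$, and uses only the definitions of the model energies.

\subsection{Main result}

Let $\R^2_+=\{(x_1,x_2):x_2>0\}$ and $\uA=(A_1,A_2)$. The reduced operators are the magnetic Neumann realizations of
\begin{equation}\label{eq:fiber}
\uL_\tau=-(\nabla-i\uA)^2+(\mathsf s\ell\sin\gamma-\tau)^2\quad\text{in }L^2(\R^2_+),\qquad\tau\in\R.
\end{equation}
We write $\underline\sigma(\tau)=\inf\mathrm{sp}(\uL_\tau)$. Two model energies, defined in Section~\ref{sec:models}, appear in the statement: $\beta_a$ for a magnetic step on $\R^3$, and $\zeta_\nu$ for a constant unit field on $\R^3_+$ making an angle $\nu$ with the boundary.

\begin{theorem}[{\cite[Theorem~1.1]{AG}}]\label{thm:main}
Let $a\in[-1,1)\setminus\{0\}$, $\alpha\in(0,\pi)$, $\gamma\in[0,\pi/2]$ and $\nu_0=\arcsin(\sin\alpha\sin\gamma)$. Then
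\begin{equation}\label{eq:upper}
\lambda\le\Lambda:=\min\big(\beta_a,|a|\zeta_{\nu_0}\big).
\end{equation}
If $\lambda<\Lambda$, there is $\tau_*\in\R$ such that $\lambda=\underline\sigma(\tau_*)$, and this number is an eigenvalue of $\uL_{\tau_*}$.
\end{theorem}

\begin{rem}[The idea of the proof]
Let $u$ be a normalized eigenfunction with eigenvalue $E<\Lambda$, and let $f$ be $x_2$ or $\ell$. Since $|\nabla f|=1$, the energy of $fu$ equals $E\|fu\|^2+1$. But $fu$ vanishes on the boundary or on the discontinuity, so it is a trial function for the model problems, and its energy is at least $\Lambda\|fu\|^2$. Hence $\|fu\|^2\le(\Lambda-E)^{-1}$. The functions $x_2$ and $\ell$ are coordinates on the plane, so $u$ is concentrated near the origin, uniformly in $\tau$.
\end{rem}

\begin{rem}[Origin of the tools]
We prove~\eqref{eq:upper} by translating trial functions, as is done in~\cite{AG,P1,P2}. A lower bound far from the edge, uniform in $\tau$, is obtained for wedges in~\cite[Section~3]{P2} by a partition of unity. The identity~\eqref{eq:identity} below is the usual starting point of Agmon estimates~\cite{Agmon}. Multiplying an eigenfunction by coordinate functions is the device of Payne, P\'olya and Weinberger~\cite{PPW} and of the Thomas--Reiche--Kuhn sum rule (see~\cite{HS}). Our contribution is to choose coordinates that vanish on the boundary and on the discontinuity, and to deduce the existence of $\tau_*$ and of the eigenfunction from this choice.
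\end{rem}

\subsection{Paper organization}

Section~\ref{sec:models} defines the model energies. In Section~\ref{sec:steps} we pass to the half-plane and establish the moment estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, where we also note that the same estimate gives discreteness of the eigenvalue and exponential decay.

\section{The effective operators}\label{sec:models}

Each operator in this paper is associated with its quadratic form, taken on all $L^2$ functions of finite energy. We denote $L^2$ norms by $\|\cdot\|$. Let $\Hb(\Omega)$ be the space of functions in $H^1(\Omega)$ with bounded support; no boundary condition is imposed. Our potentials are locally bounded, so multiplication by cut-off functions $\chi(\cdot/R)$, $R\to\infty$, shows that $\Hb$ is dense in each form domain. Thus, for a Lipschitz potential $\Fb$ and $\Omega=\R^3$ or $\R^3_+$, the bottom of the spectrum of $-(\nabla-i\Fb)^2$ is
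\[
\mathcal E(\Fb,\Omega)=\inf\big\{\|(\nabla-i\Fb)U\|^2:\ U\in\Hb(\Omega),\ \|U\|=1\big\}.
\]
By gauge invariance, it depends on $\Fb$ only through $\curl\Fb$. It is also unchanged when the field and the domain are rotated together.

\subsection{A magnetic step on the space}

By definition, $\beta_a=\mathcal E(\Fb,\R^3)$, where $\curl\Fb$ equals $(0,0,1)$ for $x_2>0$ and $(0,0,a)$ for $x_2<0$. The unit vectors $\nabla\ell$ and $\bb$ are orthogonal, so there is a rotation sending $(0,1,0)$ to $\nabla\ell$ and $(0,0,1)$ to $\bb$. It carries this field to $\mathsf s\bb$. Hence
\begin{equation}\label{eq:beta}
\mathcal E(\Ab,\R^3)=\beta_a.
\end{equation}

\subsection{A constant field on the half-space}

For $\nu\in[0,\pi/2]$, one defines $\zeta_\nu=\mathcal E(\Fb,\R^3_+)$, where $\curl\Fb=(0,\sin\nu,\cos\nu)$. Let $\Ab^+$ and $\Ab^-$ be the linear potentials obtained from~\eqref{eq:A} on replacing $\mathsf s$ by $1$ and by $a$, respectively. Then
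\[
\Ab=\Ab^\pm\ \text{ on }\{\pm\ell>0\},\qquad\curl\Ab^+=\bb,\qquad\curl\Ab^-=a\bb.
\]
The second component of $\bb$ is $\sin\nu_0$, so a rotation about the $x_2$-axis sends $\bb$ to $(0,\sin\nu_0,\cos\nu_0)$. Multiplying a constant field by $a$ multiplies $\mathcal E$ by $|a|$, as one sees from the dilation $x\mapsto|a|^{1/2}x$ and, if $a<0$, complex conjugation. Hence
\begin{equation}\label{eq:zeta}
\mathcal E(\Ab^+,\R^3_+)=\zeta_{\nu_0},\qquad\mathcal E(\Ab^-,\R^3_+)=|a|\zeta_{\nu_0}.
\end{equation}

\section{The magnetic step on the half-space}\label{sec:steps}

\subsection{Reduction to two dimensions}

Let $\omega$ be $\R^2$ or $\R^2_+$, and let $\Fb$ be a Lipschitz potential independent of $x_3$. For $\tau\in\R$, we put
\[
q^{\Fb}_\tau(u)=\int_\omega\Big(\big|(\nabla-i(F_1,F_2))u\big|^2+(F_3+\tau)^2|u|^2\Big)\,dx_1dx_2.
\]
For $\Fb=\Ab$ and $\omega=\R^2_+$, this is the form of $\uL_\tau$, and we denote it by $q_\tau$. The following fact is standard.

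\begin{lemma}[Fourier reduction]\label{lem:fourier}
We have
\[
\mathcal E(\Fb,\omega\times\R)=\inf\big\{q^{\Fb}_\tau(u):\ \tau\in\R,\ u\in\Hb(\omega),\ \|u\|=1\big\}.
\]
In particular, $\lambda=\inf_\tau\underline\sigma(\tau)$.
\end{lemma}

\begin{proof}
For $U\in\Hb(\omega\times\R)$, let $\hat U(\cdot,\tau)=(2\pi)^{-1/2}\int U(\cdot,x_3)e^{i\tau x_3}\,dx_3$. Plancherel's theorem gives $\|(\nabla-i\Fb)U\|^2=\int q^{\Fb}_\tau(\hat U(\cdot,\tau))\,d\tau$, which proves ``$\geq$''. Conversely, take normalized functions $u\in\Hb(\omega)$ and $g\in C_0^\infty(\R;\R)$. Then $u(x_1,x_2)g(x_3)e^{-i\tau x_3}$ is normalized and has energy $q^{\Fb}_\tau(u)+\|g'\|^2$. As $\|g'\|$ can be arbitrarily small, this proves ``$\leq$''.
\end{proof}

\subsection{Functions vanishing on the boundary or on the discontinuity}

\begin{lemma}[Comparison with the model energies]\label{lem:compare}
For all $\tau\in\R$ and $u\in\Hb(\R^2_+)$,
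\[
q_\tau(x_2u)\ge\beta_a\|x_2u\|^2,\qquad q_\tau(\ell u)\ge|a|\zeta_{\nu_0}\|\ell u\|^2.
\]
\end{lemma}

\begin{proof}
The function $x_2u$ has zero trace on $\partial\R^2_+$, so its extension by zero lies in $\Hb(\R^2)$. The first inequality then follows from Lemma~\ref{lem:fourier} and~\eqref{eq:beta}.

Let $\ell_\pm=\max(\pm\ell,0)$, so that $\ell u=\ell_+u-\ell_-u$. The function $\ell_\pm u$ lies in $\Hb(\R^2_+)$. Together with its gradient, it vanishes almost everywhere outside $\{\pm\ell>0\}$, and on that set $\Ab=\Ab^\pm$. By Lemma~\ref{lem:fourier} and~\eqref{eq:zeta},
\[
q_\tau(\ell u)=q^{\Ab^+}_\tau(\ell_+u)+q^{\Ab^-}_\tau(\ell_-u)
\ge\zeta_{\nu_0}\|\ell_+u\|^2+|a|\zeta_{\nu_0}\|\ell_-u\|^2
\ge|a|\zeta_{\nu_0}\|\ell u\|^2.\qedhere
\]
\end{proof}

\subsection{Eigenfunctions of the truncated problem}

For $R>0$, let
\[
X_R=\{u\in H^1(\R^2_+):\ u=0\text{ a.e. on }\{|x|>R\}\}.
\]
On $X_R$, the norm $(q_\tau(u)+\|u\|^2)^{1/2}$ is equivalent to the $H^1$ norm, and the embedding into $L^2$ is compact by Rellich's theorem. The restriction of $q_\tau$ to $X_R$ therefore has discrete spectrum. Its eigenfunctions are the nonzero $u\in X_R$ that satisfy, for some $E\geq0$,
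\begin{equation}\label{eq:EL}
q_\tau(u,w)=E\langle u,w\rangle\qquad\text{for all }w\in X_R,
\end{equation}
where $q_\tau(\cdot,\cdot)$ is the associated sesquilinear form.

\begin{lemma}[Second moments]\label{lem:moments}
Let $\tau\in\R$ and $R>0$. If $u\in X_R$ satisfies~\eqref{eq:EL} and $\|u\|=1$, then
\begin{equation}\label{eq:moments}
(\beta_a-E)\,\|x_2u\|^2\le1,\qquad\big(|a|\zeta_{\nu_0}-E\big)\,\|\ell u\|^2\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be real and locally Lipschitz on $\R^2$, and write $D=\nabla-i\uA$. The product rule gives
\[
|D(fu)|^2=\operatorname{Re}\big(Du\cdot\overline{D(f^2u)}\big)+|\nabla f|^2|u|^2.
\]
Since $f^2u\in X_R$, we can take $w=f^2u$ in~\eqref{eq:EL}, and we obtain
\begin{equation}\label{eq:identity}
q_\tau(fu)=E\|fu\|^2+\|u\nabla f\|^2.
\end{equation}
For $f=x_2$ and for $f=\ell$, the last term equals $1$. Now apply Lemma~\ref{lem:compare}.
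\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Suppose that $k=\Fb(x)-\Fb(x-v)$ does not depend on $x$. Then $U_v(x)=e^{ik\cdot x}U(x-v)$ satisfies
\[
|(\nabla-i\Fb)U_v|(x)=|(\nabla-i\Fb)U|(x-v).
\]
We use this twice, with $t>0$ large.
\begin{itemize}
\item Take $\Fb=\Ab$, $U\in\Hb(\R^3)$ and $v=t(\cos\alpha,\sin\alpha,0)$. Here $k$ is constant because $\ell(v)=0$. The support of $U_v$ lies in $\R^3_+$, so~\eqref{eq:beta} gives $\lambda\le\beta_a$.
\item Take $\Fb=\Ab^-$, $U\in\Hb(\R^3_+)$ and $v=(-t,0,0)$. Here $k$ is constant because $\Ab^-$ is linear. The support of $U_v$ lies in $\{\ell<0\}$, where $\Ab=\Ab^-$, so~\eqref{eq:zeta} gives $\lambda\le|a|\zeta_{\nu_0}$.
\end{itemize}
This proves~\eqref{eq:upper}.

\smallskip
\emph{Existence of the eigenfunction.} Assume $\lambda<\Lambda$. By Lemma~\ref{lem:fourier}, there are $\tau_n\in\R$ and $R_n>0$ such that the lowest eigenvalue $E_n$ of $q_{\tau_n}$ on $X_{R_n}$ tends to $\lambda$. Discarding finitely many terms, we may assume $\sup_nE_n<\Lambda$. Let $u_n$ be a corresponding normalized eigenfunction.

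By~\eqref{eq:moments}, $\|x_2u_n\|$ and $\|\ell u_n\|$ are bounded. Since $x_1=(\ell+x_2\cos\alpha)/\sin\alpha$, so is $\||x|u_n\|$. Using $|\uA|\le C|x|$ and $|A_3|\le|\ell|$, we get
\begin{equation}\label{eq:bounds}
\begin{aligned}
\|\nabla u_n\|&\le\|(\nabla-i\uA)u_n\|+\|\uA u_n\|\le\sqrt{E_n}+C\||x|u_n\|,\\
|\tau_n|&\le\|(A_3+\tau_n)u_n\|+\|A_3u_n\|\le\sqrt{E_n}+\|\ell u_n\|.
\end{aligned}
\end{equation}
Thus $(\tau_n)$ is bounded, $(u_n)$ is bounded in $H^1(\R^2_+)$, and $\int_{|x|>r}|u_n|^2=O(r^{-2})$ uniformly in $n$. By Rellich's theorem, along a subsequence,
\[
\tau_n\to\tau_*,\qquad u_n\to u_*\ \text{ in }L^2(\R^2_+),\qquad\|u_*\|=1.
\]
The sequences $(\nabla-i\uA)u_n$ and $(A_3+\tau_n)u_n$ are bounded in $L^2$. They converge as distributions, hence weakly in $L^2$, to $(\nabla-i\uA)u_*$ and $(A_3+\tau_*)u_*$. Consequently $u_*$ lies in the form domain of $\uL_{\tau_*}$, and
\[
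\lambda\le\underline\sigma(\tau_*)\le q_{\tau_*}(u_*)\le\lim_{n\to\infty}E_n=\lambda.
\]
So $\underline\sigma(\tau_*)=\lambda$, and $u_*$ minimizes the Rayleigh quotient of $\uL_{\tau_*}$. It is therefore an eigenfunction with eigenvalue $\lambda$.
\end{proof}

Two further properties are noted in~\cite[Section~4]{AG}: the eigenvalue lies below the essential spectrum, and the eigenfunction decays exponentially. They are not part of Theorem~\ref{thm:main}, but they follow from the same computation.

\begin{proposition}[Discreteness and decay]
For every $\tau\in\R$, the spectrum of $\uL_\tau$ below $\Lambda$ is discrete. If $\lambda<\Lambda$, the eigenfunction $u_*$ constructed above satisfies $\|e^{\eta|x|}u_*\|^2+q_{\tau_*}(e^{\eta|x|}u_*)<\infty$ whenever $0<\eta<\frac13\sqrt{\Lambda-\lambda}\,\sin\alpha$.
\end{proposition}

\begin{proof}
Fix $\tau$ and $E<\Lambda$. By~\eqref{eq:moments} and the argument in~\eqref{eq:bounds}, the normalized eigenfunctions of $q_\tau$ on $X_R$ with eigenvalue below $E$ lie in a compact subset of $L^2$ that does not depend on $R$. Orthonormal families in a compact set have bounded cardinality, so the number of these eigenvalues is bounded independently of $R$. Since $\bigcup_RX_R$ is dense in the form domain, the min-max principle shows that $\uL_\tau$ has no essential spectrum below $E$.

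For the decay, let $\kappa=3\eta/\sin\alpha$, so that $\kappa^2<\Lambda-\lambda$. Let $h$ be $x_2$ or $\ell$, and put $f=\sinh(\kappa h)$. Then $f$ is $h$ times a smooth function, and $|\nabla f|^2=\kappa^2(1+f^2)$. Lemma~\ref{lem:compare} and~\eqref{eq:identity} give
\[
(\Lambda-E_n-\kappa^2)\,\|\sinh(\kappa h)u_n\|^2\le\kappa^2.
\]
As $\eta|x|\le\kappa\max(x_2,|\ell|)$, the sequence $e^{\eta|x|}u_n$ is bounded in $L^2$. By~\eqref{eq:identity} with $f=e^{\eta|x|}$, the energies $q_{\tau_n}(e^{\eta|x|}u_n)$ are bounded too. We conclude by passing to the weak limit as in the preceding proof.
\end{proof}

\end{document}
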